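# Sublogarithmic Competitive Ratios for Bipartite Matching with Delays on Lines, Trees and Euclidean Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In min-cost bipartite perfect matching with delays, $m$ requests and $m$ servers arrive over time, and the cost is total distance plus total waiting time. On the line, Kuo proved a deterministic competitive ratio of $O(\sqrt m\log^2 m)$ and recently improved it to $O(\log m)$. We give a deterministic $O(\log^{3/4}m)$-competitive algorithm and a randomized $O(\sqrt{\log m})$-competitive algorithm. The randomized ratio is optimal up to a factor $O(\sqrt{\log\log m})$. Both bounds hold on all tree metrics, and we also obtain sublogarithmic ratios in every fixed Euclidean dimension. The algorithms do not know $m$.

## 1. Introduction

In *min-cost bipartite perfect matching with delays* (MBPMD), $m$ requests and $m$ servers, together called *items*, arrive in a metric space $(X,\operatorname{dist})$. Item $u$ is revealed at time $a(u)\ge0$ at location $x(u)$. Matching a request $r$ to a server $s$ at a time $t\ge\max\{a(r),a(s)\}$ is irrevocable and costs
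$$\operatorname{dist}(x(r),x(s))+(t-a(r))+(t-a(s)).$$
All items must eventually be matched. The offline optimum $\mathrm{OPT}$ is the minimum cost of a perfect matching in the *time-augmented metric* [4, 6]
$$D(u,v)=\operatorname{dist}(x(u),x(v))+|a(u)-a(v)|.$$
An algorithm is $\rho$-competitive if its expected cost is at most $\rho\cdot\mathrm{OPT}$ on every fixed input.

### Previous results

Matching with delays was introduced by Emek, Kutten and Wattenhofer [10]. The following bounds are known for the bipartite problem.

- Deterministic ratios $O(m)$ and $O(m^{0.59})$ were proved by Bienkowski et al. [5] and by Azar and Jacob-Fanani [4]. On the line, Kuo [12] obtained $O(\sqrt m\log^2m)$.
- In November 2026, Kuo [13] showed that the algorithm of [12] is $O(\log m)$-competitive in every metric space. To our knowledge this is the best previous bound in terms of $m$, even on the line and even with randomization.
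- On a known $n$-point metric there is a randomized $O(\log n)$-competitive algorithm. On a tree of height $h$ there is a deterministic $O(h)$-competitive algorithm [2, 3].
- Ashlagi et al. [2] proved that every randomized algorithm on the line has ratio $\Omega(\sqrt{\log m/\log\log m})$. Their bound is stated for $n$ points, and their instances have $\Theta(n)$ items.

For the non-bipartite problem, the ratio in general metrics is $O(\log m)$ [1, 13], improving on [9], and it is $\Omega(\log m/\log\log m)$ [2].

### New results

Throughout, $L=\log_2(2m)$.

**Theorem 1.** *On the real line, and on every tree metric, MBPMD has*

1. *a deterministic $O(L^{3/4})$-competitive algorithm, and*
2. *a randomized $O(L^{1/2})$-competitive algorithm.*

*The constants are absolute. The algorithms need no advance knowledge of $m$ or of the tree.*

With the lower bound of [2], this determines the randomized competitive ratio on the line as $(\log m)^{1/2+o(1)}$.

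We prove a more general statement. A *coordinate map of dimension $d$ with constant $\Lambda$* consists of 1-Lipschitz functions $\pi_1,\dots,\pi_d:X\to\mathbb R$ such that every sequence $x_0,\dots,x_n$ in $X$ satisfies
$$\operatorname{dist}(x_0,x_n)\le\Lambda\Big(\max_h\operatorname{dist}(x_{h-1},x_h)+\sum_{i=1}^d\max_{h,h'}|\pi_i(x_h)-\pi_i(x_{h'})|\Big).\tag{1}$$
Up to constants, this is a Lipschitz light map in the sense of Cheeger and Kleiner [7, 8].

**Theorem 2.** *Suppose $X$ has a coordinate map of dimension $d$ with constant $\Lambda$, which can be evaluated at each item when it arrives. Then MBPMD on $X$ has a deterministic $O(L^{(d+2)/(d+3)})$-competitive algorithm and a randomized $O(L^{1/2})$-competitive algorithm. Neither needs to know $m$.*

All implicit constants depend only on $d$ and $\Lambda$. In $\mathbb R^d$, the usual coordinates satisfy (1) with $\Lambda=1$.

**Proof of Theorem 1 from Theorem 2.** For the line, take $\pi_1(x)=x$.

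For a tree, root it at the location of the first item and let $\pi_1$ be the distance from the root. Let $w$ be the point closest to the root on the path from $x_0$ to $x_n$. Then
$$\operatorname{dist}(x_0,x_n)=\pi_1(x_0)+\pi_1(x_n)-2\pi_1(w).$$
For some $h$, the path from $x_{h-1}$ to $x_h$ contains $w$, so $\pi_1(w)\ge\pi_1(x_h)-\operatorname{dist}(x_{h-1},x_h)$. Hence (1) holds with $d=1$ and $\Lambda=2$. ∎

### Outline of the proof

For each scale $\lambda=2^j$ we maintain a nearly optimal partial matching in space-time, in which an unmatched item pays a penalty $\lambda$. The online algorithm pays for the differences between consecutive scales. About $L$ scales matter, so a typical scale must cost much less than $\mathrm{OPT}$.

The obstacle is that nearly optimal solutions can differ along long alternating paths. We therefore *tilt* the metric, adding to each request-to-server edge a linear function of its displacement in space-time. The optimal value is a concave function of the tilt. Where its second differences are small, all nearly optimal solutions are close to each other (Lemma 5). The same fact lets us compute a nearly optimal solution with little lookahead (Lemma 7). Second differences are small on average, so a random tilt works. The deterministic algorithm instead moves the tilt slowly through a grid as the scale increases.

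Several ingredients have precedents. Keeping an auxiliary offline solution and shortcutting alternating paths is standard in online matching [12, 15]. Linear perturbations are used in the isolation lemma [14] and in follow-the-perturbed-leader [11]. Our use of overlapping time windows is modelled on Schwarz's alternating method. The proofs below are self-contained.

## 2. A relaxation

For a finitely supported function $\nu$, write $|\nu|$ for its $\ell_1$-norm and $\nu^+,\nu^-$ for its positive and negative parts.

A *charge strategy* maintains a function $Q_t:X\to\mathbb Z$, initially zero. An arriving request adds $1$ at its location, and an arriving server subtracts $1$. At any time the strategy may make a *move* from a location $x$ to a location $y$, whatever the current values of $Q_t$. The move subtracts $1$ at $x$, adds $1$ at $y$, and costs $\operatorname{dist}(x,y)$. The strategy also pays $\int|Q_t|\,dt$. It must make finitely many moves and finish with $Q=0$.

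**Lemma 3.** *Every online charge strategy yields an online MBPMD algorithm of no greater cost. The conversion is deterministic.*

*Proof.* For an integer function $\nu$ of total sum zero, let $\|\nu\|$ be the minimum cost of a perfect matching between the multisets $\nu^+$ and $\nu^-$. By the triangle inequality, adding the same point to both multisets does not change this minimum. In particular, $\|\cdot\|$ is subadditive.

Let $A$ and $S$ be the multisets of locations of the currently unmatched requests and servers, and put $\Phi=\|A-S-Q\|$. Initially $\Phi=0$. An arrival does not change $\Phi$, and a move increases it by at most the cost of the move.

After each arrival or move, compute a minimum-cost perfect matching between $A+Q^-$ and $S+Q^+$. Its cost is $\Phi$. Irrevocably match each of its pairs that joins $A$ to $S$. This decreases $\Phi$ by at least the distance paid. Thus the total distance paid is at most the total cost of the moves.

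Each remaining item is paired with a distinct unit of $Q^+$ or $Q^-$. So at most $|Q_t|$ items are waiting at time $t$. This bounds the delay cost and shows that every item is eventually matched. ∎

## 3. Tilted flows

### Definitions

A *site* is a pair (location, time) at which some item arrives. Let $Z$ be the set of sites, ordered by time, with ties in order of presentation. Let $\mu(z)$ be the number of requests at $z$ minus the number of servers at $z$.

Put $k=d+1$ and define
$$p(z)=\big(a(z),\pi_1(x(z)),\dots,\pi_d(x(z))\big)\in\mathbb R^k.$$
Coordinates are numbered $0,\dots,d$, so coordinate $0$ is time. Each $p_i$ is 1-Lipschitz with respect to $D$.

A *flow* $f$ is a finite multiset of arcs $(u,v)$ between distinct sites. Define
$$\partial f=\sum_{(u,v)\in f}(\mathbf 1_u-\mathbf 1_v),\qquad \operatorname{len}(f)=\sum_{(u,v)\in f}D(u,v),\qquad \xi(f)=\sum_{(u,v)\in f}\big(p(v)-p(u)\big).$$
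The *residual* of $f$ is $R(f)=\mu-\partial f$.

For a *level* $j\in\mathbb Z$, let $\lambda_j=2^j$. For a *tilt* $\theta\in\Theta=[0,\frac1{2k}]^k$, let
$$E_{j,\theta}(f)=\operatorname{len}(f)+\langle\theta,\xi(f)\rangle+\lambda_j|R(f)|,\qquad K_j(\theta)=\min_fE_{j,\theta}(f).$$
An arc $(u,v)$ contributes between $\frac12D(u,v)$ and $\frac32D(u,v)$ to the first two terms together, so the minimum exists. Deleting an arc increases $|R(f)|$ by at most $2$. Hence
$$\text{deleting an arc of length greater than }4\lambda_j\text{ strictly decreases }E_{j,\theta}.\tag{2}$$

Fix an integer parameter $q\ge1$, and set
$$\delta=\frac1{4kq},\qquad \Gamma=\{\delta,2\delta,\dots,q\delta\}^k,\qquad s_j=\frac{66\lambda_j}{\delta}.$$
For $\theta\in\Gamma$, all the points $\theta\pm\delta e_i$ lie in $\Theta$. Define
$$\omega_j(\theta)=\sum_{i=0}^d\big(2K_j(\theta)-K_j(\theta+\delta e_i)-K_j(\theta-\delta e_i)\big).$$

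A *schedule* is a sequence $(\theta_j)_{j\in\mathbb Z}$ in $\Gamma$, chosen independently of the input, such that each difference $\theta_{j+1}-\theta_j$ is $0$ or $\pm\delta e_i$ for some $i$. Given a schedule, write $E_j=E_{j,\theta_j}$ and
$$b_j=K_j(\theta_j)-K_{j-1}(\theta_j)+\omega_j(\theta_j),\qquad B=\sum_{j\in\mathbb Z}b_j.$$

Sections 4 and 5 construct, for any schedule, an online charge strategy of cost $O(qB)$. Section 6 chooses schedules with small $B$. If $\mathrm{OPT}=0$, then $\mu=0$, all flows constructed below are empty, and the strategy pays nothing. So we assume $\mathrm{OPT}>0$ in the analysis.

### The value function

**Lemma 4.**

(a) *$K_j(\theta)$ is concave in $\theta$ and nondecreasing in $j$, and $0\le K_j(\theta)\le\min\{2m\lambda_j,\frac32\mathrm{OPT}\}$.*

(b) *For every $j$, the average of $\omega_j$ over $\Gamma$ is at most $\frac32\mathrm{OPT}/q^2$.*

(c) *Let $J=\{j:\mathrm{OPT}/m\le\lambda_j\le2\,\mathrm{OPT}\}$. Then $|J|\le L+1$, and $\sum_{j\notin J}b_j=O(\mathrm{OPT})$ for every schedule. In particular, $B<\infty$.*

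*Proof.* (a) $K_j$ is a minimum of nonnegative functions that are affine in $\theta$ and nondecreasing in $j$. The two upper bounds come from the empty flow and from an optimal matching directed from requests to servers.

(b) A minimizer $f$ of $E_{j,\theta}$ satisfies $|\xi_i(f)|\le\operatorname{len}(f)\le2K_j(\theta)\le3\,\mathrm{OPT}$. So changing one coordinate of $\theta$ by $\delta$ changes $K_j$ by at most $3\delta\,\mathrm{OPT}$.

Along a grid line in direction $i$, the $q$ second differences in that direction telescope to a difference of two first differences. Their sum is therefore at most $6\delta\,\mathrm{OPT}$. The average of $\omega_j$ is at most $6k\delta\,\mathrm{OPT}/q=\frac32\mathrm{OPT}/q^2$.

(c) The bound on $|J|$ is immediate. By (a), $b_j\le(2k+1)\cdot2m\lambda_j$. This sums to $O(\mathrm{OPT})$ over the levels with $\lambda_j<\mathrm{OPT}/m$.

Now suppose $\lambda_j\ge\mathrm{OPT}$. A nonzero residual has total sum zero, so its norm is at least $2$ and its penalty exceeds $\frac32\mathrm{OPT}$. Thus only flows with $\partial f=\mu$ can be minimizers. All such flows have the same vector $\xi(f)=-\sum_z\mu(z)p(z)$. So for these levels $K_j$ is affine in $\theta$ and independent of $j$. It follows that $b_j=0$ when $\lambda_j>2\,\mathrm{OPT}$. ∎

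By (a), the increment $K_j(\theta_j)-K_{j-1}(\theta_j)$ and each summand of $\omega_j(\theta_j)$ lie in $[0,b_j]$.

### Stability of nearly optimal flows

The *excess* of a flow $f$ at level $j$ is
$$\operatorname{ex}_j(f)=E_j(f)-K_j(\theta_j)\ge0.$$

For flows $f$ and $g$, let $H=H(f,g)$ be the directed multigraph consisting of the arcs of $g$ and the reversals of the arcs of $f$. We do not cancel opposite arcs. Note that $\partial H=R(f)-R(g)$.

For $P\subseteq H$, let $f^P$ be obtained from $f$ by adding the arcs of $P$ that come from $g$, and deleting the arcs of $f$ whose reversed copies are in $P$. Then $f^H=g$, and
$$\begin{aligned}
R(f^P)&=R(f)-\partial P,&\xi(f^P)&=\xi(f)+\xi(P),\\
R(f^{H\setminus P})&=R(g)+\partial P,\qquad&\xi(f^{H\setminus P})&=\xi(g)-\xi(P).
\end{aligned}\tag{3}$$
The flows $f^P$ and $f^{H\setminus P}$ together contain exactly the same arcs as $f$ and $g$ together. Therefore
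$$E_j(f^P)+E_j(f^{H\setminus P})-E_j(f)-E_j(g)=\lambda_j\big(|R(f^P)|+|R(f^{H\setminus P})|-|R(f)|-|R(g)|\big).\tag{4}$$

A *trail* is a directed walk that repeats no arc. Its *width* $w_i$ in coordinate $i$ is the maximum minus the minimum of $p_i$ over its vertices. At level $j$, a trail is *long* if $w_0\ge s_j$.

**Lemma 5 (stability).** *Let $P_1,\dots,P_n$ be arc-disjoint trails in $H(f,g)$, and put $\beta=b_j+\operatorname{ex}_j(f)+\operatorname{ex}_j(g)$. Then for every coordinate $i$,*
$$\delta\sum_{h=1}^nw_i(P_h)\le2\beta+2\lambda_jn.\tag{5}$$
*If all the trails are long, then $\lambda_jn\le\beta/32$.*

*Proof.* Let $P\subseteq H$ and $\sigma\in\{-1,1\}$. Evaluate $f$ and $f^{H\setminus P}$ at the tilt $\theta_j+\sigma\delta e_i$. Evaluate $g$ and $f^P$ at the tilt $\theta_j-\sigma\delta e_i$. Adding the four resulting upper bounds on $K_j$ and using (3) gives
$$2K_j(\theta_j+\delta e_i)+2K_j(\theta_j-\delta e_i)\le E_j(f)+E_j(g)+E_j(f^P)+E_j(f^{H\setminus P})-2\sigma\delta\,\xi_i(P).$$
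By (3), the right side of (4) is at most $2\lambda_j|\partial P|$. Choosing $\sigma$ to be the sign of $\xi_i(P)$, we obtain
$$\delta|\xi_i(P)|\le E_j(f)+E_j(g)-K_j(\theta_j+\delta e_i)-K_j(\theta_j-\delta e_i)+\lambda_j|\partial P|\le\beta+\lambda_j|\partial P|.\tag{6}$$

Each $P_h$ has a subtrail $P_h'$ with $|\xi_i(P'_h)|=w_i(P_h)$, namely the part between a minimum and a maximum of $p_i$. Apply (6) to the union of the subtrails with $\xi_i>0$, and again to the union of those with $\xi_i<0$. The two values of $|\partial P|$ sum to at most $2n$. Adding the two inequalities gives (5).

If all the trails are long, (5) with $i=0$ gives $66\lambda_jn\le2\beta+2\lambda_jn$. ∎

## 4. Nearly optimal flows with bounded lookahead

At level $j$, define the time windows
$$I_h=[\,4hs_j,\ 4(h+2)s_j\,),\qquad h\in\mathbb Z.$$
The even-indexed windows partition the time axis, and so do the odd-indexed windows. Every time interval of length less than $4s_j$ lies in some window. An arc is *internal* to a window if the times of both its ends lie in that window.

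An *even pass* modifies a flow as follows. It keeps the arcs that are internal to no even window. In each even window, it replaces the internal arcs by a multiset of internal arcs chosen to minimize $E_j$.

The choices in different even windows are independent, because an internal arc affects the residual only in its own window. Within a window, ties are broken lexicographically by arc multiplicities, using the order of the sites. An *odd pass* is defined in the same way with the odd windows.

**Construction.** If $4\lambda_j$ is smaller than every distance between distinct sites, let $f_j$ be empty. For all other $j$, obtain $f_j$ from $f_{j-1}$ by one even pass followed by one odd pass at level $j$.

By (2), a pass at level $j$ creates only arcs of length at most $4\lambda_j$. So all arcs of $f_j$, and of the flow between the two passes, have length at most $4\lambda_j$. For the same reason, the recursion also holds at the low levels where $f_j$ was defined to be empty.

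**Lemma 6 (lookahead).** *The arcs of $f_j$ incident to a site $z$ are determined by the input up to time $a(z)+32s_j$.*

*Proof.* Compare two inputs, and use induction starting from a level so low that both flows are empty. The result of a pass in a window depends only on the sites in that window, their values of $\mu$, and the previous arcs incident to them. So each pass increases the required lookahead by at most the window length $8s_j$. Finally, $32s_{j-1}+16s_j=32s_j$. ∎

**Lemma 7 (contraction).** $\operatorname{ex}_j(f_j)\le\frac18\big(b_j+\operatorname{ex}_j(f_{j-1})\big)$.

*Proof.* Let $f$ be the flow after the even pass, let $g$ be a global minimizer of $E_j$, and let $H=H(f,g)$. All arcs of $H$ have length at most $4\lambda_j\le s_j$. Decompose $H$ into arc-disjoint closed trails and open trails, so that each open trail starts at a site with $\partial H>0$ and ends at a site with $\partial H<0$.

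*Cutting the trails.* Traverse each trail and divide it into *pieces*. End the current piece as soon as the time of the current vertex differs from that of the piece's first vertex by at least $s_j$. Call a piece ended by this rule *full*. Only the last piece of a trail can fail to be full.

Let $n$ be the number of full pieces. They are long, and $\operatorname{ex}_j(f)\le\operatorname{ex}_j(f_{j-1})$, so Lemma 5 gives
$$\lambda_jn\le\tfrac1{32}\big(b_j+\operatorname{ex}_j(f_{j-1})\big).\tag{7}$$

A *cut* is a junction between consecutive pieces of a trail. For a closed trail that has a full piece, we also count its base point as a cut. A closed trail with no full piece is a single piece with zero boundary and has no cuts. A trail with $\ell\ge1$ full pieces has at most $\ell+1\le2\ell$ cuts. So there are at most $2n$ cuts in total.

*Using the two passes.* Every vertex of a piece differs in time from the piece's first vertex by less than $2s_j$. So each piece lies in some window. Let $P$ be the union of the pieces that lie in an even window, and let $P'=H\setminus P$. Every piece of $P'$ lies in an odd window.

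The flow $f^P$ was a candidate in the even pass, and $f^{P'}$ is a candidate in the odd pass. Hence
$$E_j(f)\le E_j(f^P),\qquad E_j(f_j)\le E_j(f^{P'}).\tag{8}$$

*Comparing residuals.* Fix a site $z$ and write
$$\partial P(z)=\alpha+\gamma,\qquad\partial P'(z)=\alpha'-\gamma.$$
Here $\alpha$ and $\alpha'$ are the contributions of the ends of the original open trails, and $\gamma$ is the contribution of the cuts to $\partial P(z)$. By the choice of the decomposition, $\alpha\alpha'\ge0$ and $\alpha+\alpha'=\partial H(z)$. Also, $|\gamma|$ is at most the number of cuts at $z$.

Put $r=R(f)(z)$. Since $\alpha\alpha'\ge0$, convexity of the absolute value gives
$$|r-\alpha-\gamma|+|r-\alpha'+\gamma|\le|r-\alpha|+|r-\alpha'|+2|\gamma|\le|r|+|r-\alpha-\alpha'|+2|\gamma|.$$
Summing over $z$,
$$|R(f^P)|+|R(f^{P'})|\le|R(f)|+|R(g)|+4n.$$
With (4) and (8), this gives $E_j(f_j)\le E_j(g)+4\lambda_jn$. Now apply (7). ∎

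**Lemma 8.**
$$\sum_j\operatorname{ex}_j(f_j)\le B,\qquad\sum_j\operatorname{ex}_j(f_{j-1})\le6B,\qquad\sum_j\lambda_j|R(f_j)|\le4B.$$

*Proof.* Write $\eta_j=\operatorname{ex}_j(f_j)$. Evaluating $f_j$ at level $j-1$ gives $K_{j-1}(\theta_j)\le E_j(f_j)-\frac12\lambda_j|R(f_j)|$. Hence
$$\lambda_j|R(f_j)|\le2\eta_j+2\big(K_j(\theta_j)-K_{j-1}(\theta_j)\big).\tag{9}$$

Let $\theta'=2\theta_j-\theta_{j+1}\in\Theta$. Since $E_{j,\theta}(f_j)$ is affine in $\theta$,
$$\begin{aligned}
E_{j,\theta_{j+1}}(f_j)&=2E_j(f_j)-E_{j,\theta'}(f_j)\\
&\le2\eta_j+2K_j(\theta_j)-K_j(\theta')\\
&\le2\eta_j+\omega_j(\theta_j)+K_j(\theta_{j+1}).
\end{aligned}$$
We also have $E_{j+1}(f_j)=E_{j,\theta_{j+1}}(f_j)+\lambda_j|R(f_j)|$ and $K_j\le K_{j+1}$. Together with (9), these give
$$\operatorname{ex}_{j+1}(f_j)\le4\eta_j+2b_j.\tag{10}$$

Lemma 7 now yields
$$\eta_{j+1}\le\tfrac12\eta_j+\tfrac14b_j+\tfrac18b_{j+1}.$$
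By (2), $\eta_j=0$ for all sufficiently low $j$. Summing the recurrence up to any finite level, and then letting that level grow, gives $\sum_j\eta_j\le\frac34B$. The other two bounds follow from (10) and (9). ∎

## 5. From flows to online moves

We now define the charge strategy. Each level $j$ runs the following procedure on $H_j=H(f_{j-1},f_j)$. It keeps a multiset $U$ of unused arcs, initially $H_j$.

> Process the sites in order. Site $z$ is processed at time $a(z)+33s_j$, by repeating the following steps while $\partial U(z)\ne0$.
>
> 1. If $\partial U(z)>0$, walk forward from $z$ along distinct arcs of $U$. Stop at the first site $y$ with $a(y)\ge a(z)+s_j$ or $\partial U(y)<0$.
> 2. If $\partial U(z)<0$, walk backward from $z$ along distinct arcs of $U$. Stop at the first site $y$ with $a(y)\ge a(z)+s_j$ or $\partial U(y)>0$.
> 3. The arcs traversed form a trail from $u$ to $v$, where $\{u,v\}=\{z,y\}$. Delete this trail from $U$, and make a move from $x(u)$ to $x(v)$.

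When a walk has a choice, it takes an available arc whose other end comes first in the order of the sites.

**Proposition 9.** *For every schedule, this defines an online charge strategy of cost $O(qB)$.*

*Proof.*

*The procedure is well defined.* Consider a forward walk; backward walks are symmetric. At $z$, the out-degree in $U$ exceeds the in-degree. At any other site where the walk does not stop, the out-degree is at least the in-degree. So the walk cannot get stuck, and it ends at some $y\ne z$.

Inductively, every previously processed site has $\partial U=0$ and time at most $a(z)$. Thus $y$ has not been processed, and previously processed sites keep $\partial U=0$. Each iteration reduces $|\partial U(z)|$ by one.

Since arcs have length at most $4\lambda_j$,
$$a(z)\le a(y)<a(z)+s_j+4\lambda_j.$$
So both ends of the trail have arrived when the move is made, and they arrived at most $33s_j$ earlier. After all sites have been processed, $\partial U=0$. Hence the boundaries of the trails deleted at level $j$ sum to
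$$\partial H_j=R(f_{j-1})-R(f_j).\tag{11}$$

*The procedure is online.* Processing $z$ inspects only arcs incident to sites of time less than $a(z)+s_j$. By Lemma 6, these arcs of $H_j$ are determined by time $a(z)+33s_j$. The previously deleted trails are known by induction.

The construction of the flows and Lemma 6 do not require equally many requests and servers. So the strategy finds the correct moves by running the construction on the input seen so far. At any time only finitely many levels need attention: very low levels have no arcs, and very high levels have not yet processed a site.

*The number of trails.* Let $n_j$ be the number of trails deleted at level $j$, and put
$$\beta_j=b_j+\operatorname{ex}_j(f_{j-1})+\operatorname{ex}_j(f_j).$$
By Lemma 8, $\sum_j\beta_j\le8B$.

No deletion increases $|\partial U|$. A trail that is not long must end at a site where $\partial U$ has the opposite sign, so deleting it decreases $|\partial U|$ by $2$. There are therefore at most $\frac12(|R(f_{j-1})|+|R(f_j)|)$ such trails. By Lemma 5, there are at most $\beta_j/(32\lambda_j)$ long trails. Lemma 8 gives
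$$\sum_j\lambda_jn_j\le\tfrac12(8B+4B)+\tfrac{8B}{32}\le7B.\tag{12}$$

The numbers $n_j$ and $|R(f_j)|$ are integers and $B$ is finite. By (12) and Lemma 8, both vanish for all sufficiently large $j$. So there are finitely many moves. Summing (11) over $j$ gives
$$\mu=\sum_P(\mathbf 1_{u_P}-\mathbf 1_{v_P}),\tag{13}$$
where $P$ ranges over the deleted trails of all levels and runs from $u_P$ to $v_P$.

*Delay cost.* Let $\tau_P$ be the time of the move for $P$. By (13), the charge after all events at time $t$ is
$$Q_t=\sum_{P:\ a(u_P)\le t<\tau_P}\mathbf 1_{x(u_P)}\ -\sum_{P:\ a(v_P)\le t<\tau_P}\mathbf 1_{x(v_P)}.$$
Thus $Q_t$ is eventually zero, and by (12),
$$\int|Q_t|\,dt\le\sum_j2\cdot33s_jn_j=O(qB).$$

*Movement cost.* Apply (1) to the locations along each trail, and then apply (5). The moves at level $j$ cost at most
$$\Lambda\Big(4\lambda_jn_j+\frac{2d}{\delta}(\beta_j+\lambda_jn_j)\Big).$$
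By (12) and $\sum_j\beta_j\le8B$, the sum over $j$ is $O(qB)$. ∎

## 6. Choosing the schedule

We use two schedules.

- **Random schedule.** Choose $\theta$ uniformly from $\Gamma$, and set $\theta_j=\theta$ for all $j$.
- **Sweeping schedule.** Let $G=|\Gamma|=q^k$, and fix a Hamiltonian path of the grid $\Gamma$, such as the snake order. On the *block* of levels $hG+1,\dots,(h+1)G$, let $\theta_j$ traverse this path, forward if $h$ is even and backward if $h$ is odd.

In the sweeping schedule, consecutive tilts are equal or adjacent, and each block uses every tilt exactly once.

**Lemma 10.** *The random schedule satisfies $\mathbb E[B]=O(1+L/q^2)\,\mathrm{OPT}$. The sweeping schedule satisfies $B=O(q^k+L/q^2)\,\mathrm{OPT}$.*

*Proof.* By Lemma 4(c), it suffices to bound $\sum_{j\in J}b_j$.

For the random schedule, the increments $K_j(\theta)-K_{j-1}(\theta)$ telescope to at most $\frac32\mathrm{OPT}$. By Lemma 4(b), $\mathbb E[\omega_j(\theta)]\le\frac32\mathrm{OPT}/q^2$ for each of the at most $L+1$ levels in $J$.

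For the sweeping schedule, put $\Delta_h(\theta)=K_{(h+1)G}(\theta)-K_{hG}(\theta)\ge0$. For $j$ in block $h$, monotonicity of $K_j$ in $j$ gives
$$K_j(\theta)-K_{j-1}(\theta)\le\Delta_h(\theta),\qquad\omega_j(\theta)\le\omega_{hG}(\theta)+2k\Delta_h(\theta).$$
The block uses each tilt once, so Lemma 4(b) gives
$$\sum_{j\text{ in block }h}b_j\le\frac{3G}{2q^2}\mathrm{OPT}+(2k+1)\sum_{\theta\in\Gamma}\Delta_h(\theta).$$
At most $|J|/G+2$ blocks meet $J$. For each fixed $\theta$, the sum $\sum_h\Delta_h(\theta)$ telescopes to at most $\frac32\mathrm{OPT}$. Hence $\sum_{j\in J}b_j=O(L/q^2+G)\,\mathrm{OPT}$. ∎

Let $\mathcal A_q$ be the charge strategy with parameter $q$. Set $c=1$ if it uses the random schedule, and $c=k+1=d+2$ if it uses the sweeping schedule. Proposition 9 and Lemma 10 give
$$\mathbb E[\operatorname{cost}(\mathcal A_q)]=O\Big(q^c+\frac Lq\Big)\,\mathrm{OPT}.\tag{14}$$
With the sweeping schedule, $\mathcal A_q$ is deterministic. If $m$ is known, taking $q=\lceil L^{1/(c+1)}\rceil$ gives the ratios in Theorem 2.

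## 7. Unknown $m$: proof of Theorem 2

For $\ell\ge0$, let $q_\ell=2^\ell$ and $M_\ell=2^{q_\ell^{\,c+1}}$. Let $t_\ell$ be the first time at which more than $M_\ell$ items have arrived, or $\infty$ if this never happens. Put $t_{-1}=0$, and let $\ell^*$ be the least index with $t_{\ell^*}=\infty$. Either $\ell^*=0$ or $2m>M_{\ell^*-1}$. In both cases
$$q_{\ell^*}\le2L^{1/(c+1)}.$$

During each nonempty interval $[t_{\ell-1},t_\ell)$, the combined strategy keeps the same charge as $\mathcal A_{q_\ell}$, simulated from the start of the input. At the beginning of the interval it reverses all moves of the strategy it was previously following, and makes all earlier moves of $\mathcal A_{q_\ell}$. It then follows $\mathcal A_{q_\ell}$.

Each move that $\mathcal A_{q_\ell}$ makes before $t_\ell$ is paid for at most twice. So the total cost is at most $2\sum_{\ell\le\ell^*}C_\ell$, where $C_\ell$ is the cost incurred by $\mathcal A_{q_\ell}$ strictly before $t_\ell$.

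To bound $C_\ell$, fix an optimal matching and form a truncated input. Keep the items that arrive strictly before $t_\ell$. For each kept item whose optimal partner is not kept, add an item of the opposite type at the same location at time $t_\ell$.

The truncated input has equally many requests and servers, at most $M_\ell$ of each. Its optimum is at most $\mathrm{OPT}$, because no pair has become more expensive. Since $\mathcal A_{q_\ell}$ is online, it behaves identically on the two inputs before $t_\ell$. The truncated input does not depend on any random choices, so (14) gives
$$\mathbb E[C_\ell]=O\Big(q_\ell^{\,c}+\frac{\log_2(2M_\ell)}{q_\ell}\Big)\mathrm{OPT}=O(q_\ell^{\,c})\,\mathrm{OPT}.$$
The sum over $\ell\le\ell^*$ is geometric, so the expected total cost is $O(L^{c/(c+1)})\,\mathrm{OPT}$.

Finally, Lemma 3 converts the combined strategy into a matching algorithm. Taking $c=1$ gives the randomized ratio $O(L^{1/2})$. Taking $c=d+2$ gives the deterministic ratio $O(L^{(d+2)/(d+3)})$. ∎

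## 8. What remains open

On the line, the randomized ratio now lies between $\Omega(\sqrt{\log m/\log\log m})$ and $O(\sqrt{\log m})$. The deterministic ratio lies between the same lower bound and $O(\log^{3/4}m)$, and we do not claim that the exponent $3/4$ is optimal. Our argument needs a coordinate map of bounded dimension, so it does not improve the $O(\log m)$ bound of [13] for arbitrary metric spaces.
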